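\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Fb}{\overline F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sT}{\mathsf T}
\newcommand{\by}{\mathbf y}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[The resolved conifold with an arbitrary torus action]
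{$\bP^1$ and the resolved conifold with an arbitrary torus action:
all-genus correspondences and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiong, Yu and Zhou identified the descendant Gromov--Witten theory of $\bP^1$
with that of the resolved conifold for two torus actions, in one case after a
Hodge twist. We treat arbitrary actions. For any pair of fibre weights, the
twisted descendant potential is an explicit affine specialization of the
potential of the nodal curve $\bP^1\cup\bP^1$. The two known correspondences are
the cases in which the node can be smoothed. For the full three-dimensional
torus we classify the twisted theories up to linear changes of the ancestor
variables. A triality relates every Calabi--Yau action to a fibrewise one.
Exactly three one-parameter subgroups give a theory equivalent to that of
$\bP^1$, each for exactly one Hodge twist. The diagonal conjecture of Liu, Yang,
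Zhang and Zhou, as originally stated, fails in every positive genus.
\end{abstract}
\maketitle

\section{Introduction}

Targets of different dimensions can have Gromov--Witten potentials that differ
only by a change of variables. In genus zero this is a statement about Frobenius
manifolds, and it can often be traced to Dubrovin's Legendre transformations or
almost duality \cite{Du,Du2}. Its persistence in higher genus is a separate
matter for equivariant theories. They have no Euler field, and the
Givental--Teleman reconstruction \cite{Gi,Te} then leaves an ambiguity by Hodge
classes.

A basic example is the pair formed by $\bP^1$ and the resolved conifold
$X=\operatorname{Tot}(\cO(-1)\oplus\cO(-1))$. The equivariant theory of local
curves was developed by Bryan and Pandharipande \cite{BP}. Brini \cite{Br} and
Brini, Carlet and Rossi \cite{BCR} related that of $X$ to the Ablowitz--Ladik
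hierarchy. Liu, Yang, Zhang and Zhou (LYZZ) \cite{LYZZ} considered the diagonal
and anti-diagonal actions, with fibre weights $(1,1)$ and $(1,-1)$. They
conjectured that explicit affine substitutions turn the descendant potentials of
$X$ into that of $\bP^1$, and proved this in genus zero. Xiong, Yu and Zhou
\cite{XYZ} used topological recursion to prove the anti-diagonal conjecture in
all genera, and the diagonal one after inserting the Hodge class
$\Lambda_g^\vee(1)^{-2}$. Their work suggests two questions. What happens for
other torus actions \cite[Section 6]{XYZ}? Could another change of variables
make the twist unnecessary? We answer both.

\medskip
\noindent\textbf{Main results.}
Let the three-dimensional torus act on $X$ with tangent weights
\[
(\mu,\ a-\tfrac\mu2,\ b-\tfrac\mu2),\qquad(-\mu,\ a+\tfrac\mu2,\ b+\tfrac\mu2)
\]
at the two fixed points. We specialize $\mu,a,b$ to complex numbers for which
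the four fibre weights are nonzero. The action is \emph{fibrewise} if $\mu=0$ and
\emph{Calabi--Yau} if $a+b=0$.

A \emph{Hodge twist} is a class $h=\exp\sum_{m\ge1}h_m\ch_{2m-1}(\mathbb E)$,
where $\mathbb E$ is the Hodge bundle and $h_m\in\bC$. By Mumford's relation,
$\Lambda_w=\sum_j(-w)^{-j}c_j(\mathbb E)$ is a Hodge twist and
$\Lambda_w\Lambda_{-w}=1$. Put
\[
\Theta=\bigl(\Lambda_{a+\mu/2}\Lambda_{a-\mu/2}
\Lambda_{b+\mu/2}\Lambda_{b-\mu/2}\bigr)^{-1/2}.
\]
This is the twist of \cite{XYZ} for the diagonal action, and it is $1$ for every
Calabi--Yau action. Let $F^{X,\tw}_{g,d}$ be the descendant potential of genus
$g$ and degree $d$ with $\Theta$ inserted.

We encode the variables $t^{1,k},t^{2,k}$ of the descendants of $1$ and of the
point class $H$ by
\[
u_t(x)=x-\sum_{k\ge0}t^{1,k}\frac{x^k}{k!},\qquad
v_t(x)=\sum_{k\ge0}t^{2,k}\frac{x^{k+1}}{(k+1)!}.
\]
Let $Y=\bP^1\cup\bP^1$ be two lines meeting at a node. Its non-equivariant
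potential $F^Y_{g,d}(s_+,s_-)$, recalled in Section~\ref{sec:curves}, has one set
of descendant variables for each line. Write
$E_\alpha(x)=\alpha(e^{x/\alpha}-1)$.

\begin{theorem}[Arbitrary fibre weights]\label{thm:fibre}
Let $\mu=0$, let $a,b$ be any nonzero numbers, and choose $\alpha=\pm a$,
$\beta=\pm b$. For all $g,d\ge0$,
\[
F^{X,\tw}_{g,d}(t)=(ab)^{g-1+d}\,F^Y_{g,d}(s_+,s_-)
\]
whenever
\begin{equation}\label{eq:subst}
\begin{aligned}
u_t&=u_{s_+}\circ E_\alpha=u_{s_-}\circ E_\beta,\\
v_t'&=(v_{s_+}\circ E_\alpha+v_{s_-}\circ E_\beta)'
-\Bigl(\frac1\alpha+\frac1\beta\Bigr)xu_t'
+\Bigl(\frac1a+\frac1b-\frac1\alpha-\frac1\beta\Bigr)\frac{u_t}2 .
\end{aligned}
\end{equation}
\end{theorem}

These equations are affine and triangular, and can be solved for $s_\pm$ given
any $t$. If $a=\pm b$ we may take $\alpha=\beta$. Then $F^Y$ reduces to
$F^{\bP^1}$, and we recover both identities of \cite[Theorem 1.1]{XYZ}, including
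their quadratic terms. Theorem~\ref{thm:general} extends the formula to sums of
line bundles over any curve.

To treat the full torus, set
\[
\theta=(\theta_0,\theta_1,\theta_\infty)=(\mu,\ a+b,\ a-b),\qquad
D(q)=\theta_0^2(1-q)+\theta_1^2q+\theta_\infty^2q(q-1).
\]
Call two triples \emph{similar} if they differ by a permutation, sign changes and
a common nonzero factor. The Gromov--Witten classes of $X$ are rational in the
Novikov variable $q$. They define a semisimple cohomological field theory (CohFT)
$\Omega_{\theta,q}$ whenever $q(1-q)D(q)\ne0$. Similarly, $\bP^1$ with tangent
weights $\pm\nu$ defines $\Omega^{\bP^1}_{\nu,q}$ whenever $q(\nu^2+4q)\ne0$. Only
such values of $q$ are considered. Two theories are \emph{linearly equivalent} if
an invertible affine substitution identifies their ancestor potentials, up to
constants and a quadratic polynomial in genus zero
(Definition~\ref{def:equiv}).

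\begin{theorem}[Classification]\label{thm:class}\leavevmode
\begin{enumerate}
\item[(i)] If $\theta$ and $\tilde\theta$ are similar, then for each $q$ there is
a $\tilde q$ such that $\Theta\,\Omega_{\theta,q}$ and
$\tilde\Theta\,\Omega_{\tilde\theta,\tilde q}$ are linearly equivalent. If they are
not similar, there is no equivalence for any $q,\tilde q$, even in genus zero.
\item[(ii)] Let $h,\tilde h$ be Hodge twists. Then $h\,\Omega_{\theta,q}$ is
linearly equivalent to $\tilde h\,\Omega^{\bP^1}_{\nu,\tilde q}$ if and only if two
of $\theta_0,\theta_1,\theta_\infty$ vanish, $\nu=0$, $h=\Theta$ and $\tilde h=1$.
\end{enumerate}
\end{theorem}

The three actions in (ii) are the diagonal one, the anti-diagonal one, and the
flop $a=b=0$ of the latter.

\begin{corollary}\label{cor}\leavevmode
\begin{enumerate}
\item[(a)] The untwisted theory of any Calabi--Yau action $(\mu,a,-a)$ is linearly
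equivalent to the twisted theory with fibre weights $(a+\frac\mu2,a-\frac\mu2)$,
which Theorem~\ref{thm:fibre} computes.
\item[(b)] The diagonal conjecture \cite[Conjecture 1.1]{LYZZ} is false in every
genus $g\ge1$, and the untwisted diagonal theory admits no linear equivalence
with that of $\bP^1$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $\mu=0$ the class $\Theta$ is, up to normalization, the contribution of a
factor $\bC^2$ with weights $-a,-b$. Invariants of $X\times\bC^2$ without
insertions were computed by Brini and Schuler \cite[Section 3.1]{BS}, also by
degenerating the base; see also \cite{Sc}. The symmetry in
Theorem~\ref{thm:class}(i) lifts Kummer's symmetry of the hypergeometric
equation. Exchanging $\theta_0$ with $\theta_\infty$ is the flop (compare
\cite{ILLW}), and exchanging $\theta_1$ with $\theta_\infty$ is closely related to
quantum Serre duality \cite{CG}.
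\end{remark}

\medskip
\noindent\textbf{Outline of the proof.}

\smallskip
\noindent\textit{1. Reparametrization.}
We integrate the relative Virasoro constraints of Okounkov and Pandharipande
\cite{OP} along $x\mapsto E_a(x)$. On one component of $Y$ this produces the
quantum Riemann--Roch operator \cite{CG} of one summand $\cO(-1)$. For a point
target, the exchange of a Hodge insertion for an exponential reparametrization
is due to Alexandrov \cite{Al} and to Yang and Zagier \cite{YZ}.

\smallskip
\noindent\textit{2. Obstructions.}
A linear equivalence preserves the metric $\gamma^2dU_1dU_2$ built from the
canonical coordinates and the rotation coefficient. This metric determines the
similarity class of $\theta$. A $\lambda_g\lambda_{g-1}$ integral then determines
the twist.

\smallskip
\noindent\textit{3. Spectral curves.}
The equivalences in Theorem~\ref{thm:class} come from the spectral curve found in
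\cite{XYZ}. We permute its four punctures, and we use the comparison of
recursion kernels from that paper.

\subsection*{Overview of the paper}
Section~\ref{sec:curves} sets up the theories of curves, and
Section~\ref{sec:fibre} proves Theorem~\ref{thm:fibre}. Section~\ref{sec:equiv}
studies linear equivalence, Section~\ref{sec:class} proves
Theorem~\ref{thm:class}, and Section~\ref{sec:end} indicates what remains open.

\section{Gromov--Witten theories of curves and local curves}\label{sec:curves}

We define the potentials and put the two cited inputs of
Theorem~\ref{thm:fibre} in a common notation.

\subsection{The potentials}\label{sub:pot}
Let $C$ be a smooth connected projective curve. We insert only descendants of
$1$ and $H$, and regard a function of $t$ as a function of $(u,v)=(u_t,v_t)$.
Connected potentials and partition functions are related by
$\cD=\exp\sum\hbar^{g-1}Q^dF_{g,d}$. Let $N=\bigoplus L_j$ be a sum of line bundles
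on $C$ with fibre weights $a_j\ne0$. We define $F^{N,\tw}_{g,d}$ by inserting
\begin{equation}\label{eq:twist}
\prod_j\Lambda_{a_j}^{-1}\,e_T(-R^\bullet\pi_*\ev^*L_j)
\end{equation}
in the invariants of $C$, where $\pi$ is the universal curve and $\ev$ the
universal map.

For a smooth curve with relative points and partitions $\eta$ of $d$ at these
points, let $Z_\eta(u,v)$ be the series of disconnected relative descendant
invariants, weighted by $\hbar^{g-1}$. Let $\chi$ be the Euler characteristic of
the complement of the relative points.

Now let $Y$ be a nodal degeneration of $C$ whose dual graph is a tree. Regard each
component $Y_j$ as relative to its nodes, with Euler characteristic $\chi_j$ and
its own variables $s_j$. Set
\begin{equation}\label{eq:DY}
\cD^Y\bigl((s_j)_j\bigr)=\sum_{d\ge0}Q^d\sum_{\eta}
\prod_e\mathfrak z(\eta_e)\hbar^{\ell(\eta_e)}\prod_jZ^{Y_j}_{\eta}(s_j).
\end{equation}
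Here $\eta$ assigns a partition $\eta_e$ of $d$ to each node $e$, $\ell$ is the
length, and $\mathfrak z(\eta_e)=|\!\operatorname{Aut}\eta_e|\prod_i\eta_{e,i}$.
The degeneration formula (\cite{Li}, \cite[Section 1]{OP}) states that
\begin{equation}\label{eq:degen}
\cD^Y\bigl((u,v_j)_j\bigr)=\cD^C\Bigl(u,\sum_jv_j\Bigr).
\end{equation}

Give $t^{1,k}$ weight $k-1$ and $t^{2,k}$ weight $k$. By the dimension constraint,
$F^C_{g,d}$ and $F^Y_{g,d}$ are homogeneous of weight $2g-2+d\chi(C)$, and
$F^{N,\tw}_{g,d}$ has no term of larger weight. All three are therefore power
series in the variables of weight $\le0$, with coefficients polynomial in the
other variables. Triangular substitutions such as \eqref{eq:subst} are well
defined on these series, since they act linearly on the variables of weight
$\le0$.

\subsection{Virasoro constraints}
Write $\partial_{i,k}=\partial/\partial t^{i,k}$ and define $\sJ$ linearly by
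\[
\sJ(1)=\frac{t^{1,0}}\hbar=-\frac{u(0)}\hbar,\qquad
\sJ(x^{k+1})=(k+1)!\,\partial_{2,k}.
\]
If $f(0)=0$, then $\sJ(f)$ differentiates with respect to $v$ in the direction
$f$. For a symmetric polynomial $K=\sum K_{ij}x^iy^j$ put
\begin{equation}\label{eq:G}
\sG(K)=\frac\hbar2\sum_{i,j}K_{ij}\sJ(x^i)\sJ(x^j)
-\sJ\Bigl(\int_0^xK(x,y)u'(y)\,dy\Bigr).
\end{equation}
These operators differentiate only in $v$, and their coefficients depend only on
$u$. Hence they commute with each other, and with $\sJ(f)$ whenever $f$ depends
only on $u$.

For $w\in x^2\bC[x]$ let $\mathsf L_w$ be the vector field $\delta u=wu'$,
$\delta v=wv'$. The relative Virasoro constraints \cite[Theorem 3]{OP} read
\begin{equation}\label{eq:vir}
\Bigl[\mathsf L_w+\chi\,\sG\Bigl(\frac{w(x)-w(y)}{x-y}\Bigr)\Bigr]Z_\eta=0 .
\end{equation}
Indeed, for $w=x^{k+1}$ the bracket equals
\begin{multline*}
\sum_{l\ge1}\frac{(k+l)!}{(l-1)!}(t^{1,l}-\delta_{l1})
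\Bigl(\partial_{1,k+l}+\chi\sum_{r=l}^{k+l}\frac1r\,\partial_{2,k+l-1}\Bigr)
+\chi\,k!\,t^{1,0}\partial_{2,k-1}\\
+\sum_{l\ge0}\frac{(k+l+1)!}{l!}t^{2,l}\partial_{2,k+l}
+\frac{\chi\hbar}2\sum_{\substack{i+j=k\\ i,j\ge1}}i!\,j!\,
\partial_{2,i-1}\partial_{2,j-1}.
\end{multline*}
This is the operator $L_k$ of \cite{OP}, with the odd variables set to zero and
$\hbar$ restored by the dimension constraint.

\subsection{Quantum Riemann--Roch}
Let $\varkappa_k=\ch_k\bigl(R^\bullet\pi_*\ev^*(\cO-\cO(-\mathrm{pt}))\bigr)$, and
let $B_k$ be the Bernoulli numbers, with $B_1=-\frac12$.

\begin{lemma}\label{lem:qrr}
Inserting $\exp\sum_{k\ge1}\mathsf s_k\varkappa_k$, with formal parameters
$\mathsf s_k$, changes $\cD^C$ into $\exp(\sum\mathsf s_k\mathsf P_k)\cD^C$, where
\[
\mathsf P_1=-\frac12\sJ\Bigl(\int_0^xu\Bigr),\qquad
\mathsf P_k=-\frac{B_k}{k!^2}\,\sG\bigl((x-y)^k\bigr)\quad(k\text{ even}),
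\]
and $\mathsf P_k=0$ for odd $k>1$.
\end{lemma}

\begin{proof}
Apply \cite[Theorem 1]{CG} to the class $\cO-\cO(-\mathrm{pt})$, whose Chern
character is $H$. The scalar prefactors there are $1$, because $H^2=0$ and
$\mathsf s_0=0$. The operators are
\[
\mathsf P_k=\frac{B_k}{k!}\Bigl(-\sum_{l\ge0}(t^{1,l}-\delta_{l1})\partial_{2,l+k-1}
+\frac\hbar2\sum_{i+j=k-2}(-1)^i\partial_{2,i}\partial_{2,j}\Bigr),
\]
where $\mathsf P_1$ accounts for the twisted dilaton shift of \cite{CG}. Comparing
with \eqref{eq:G}, and using
$\int_0^x(x-y)^ky^{l-1}dy=k!\,(l-1)!\,x^{k+l}/(k+l)!$, gives the stated form.
\end{proof}

\section{The correspondence for arbitrary fibre weights}\label{sec:fibre}

We first integrate \eqref{eq:vir}, then match the result with
Lemma~\ref{lem:qrr}, and finally return to the two actions of LYZZ.

\subsection{Reparametrization}

\begin{proposition}\label{prop:rep}
Let $\phi\in x+\epsilon x^2\bC[x][[\epsilon]]$ and
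$K_\phi=\log\frac{\phi(x)-\phi(y)}{x-y}$. Then
\[
Z_\eta(u\circ\phi^{-1},v\circ\phi^{-1})
=\bigl(e^{\chi\sG(K_\phi)}Z_\eta\bigr)(u,v).
\]
\end{proposition}

\begin{proof}
Write $\sT Z_\eta$ for the left side. Since $\phi(0)=0$, we have
$\sT\sJ(f)=\sJ(f\circ\phi)\sT$ for $f\in\bC[x]$. The change of variable
$y\mapsto\phi(y)$ in \eqref{eq:G} then gives
\[
\sT\,\sG(K)=\sG\bigl(K(\phi(x),\phi(y))\bigr)\,\sT .
\]
Define $w\in x^2\bC[x][[\epsilon]]$ by $\partial_\epsilon\phi=w\circ\phi$. Then
$\partial_\epsilon(u\circ\phi^{-1})=-w\,(u\circ\phi^{-1})'$, and likewise for $v$.
By \eqref{eq:vir},
\[
\partial_\epsilon\sT Z_\eta=-\sT\mathsf L_wZ_\eta
=\chi\,\sT\,\sG\Bigl(\frac{w(x)-w(y)}{x-y}\Bigr)Z_\eta
=\chi\,\sG(\partial_\epsilon K_\phi)\,\sT Z_\eta .
\]
The operators $\sG(K)$ commute, so $e^{\chi\sG(K_\phi)}Z_\eta$ solves the same
equation. The two solutions agree at $\epsilon=0$.
\end{proof}

\subsection{Local curves and nodal curves}
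Let $C$ and $Y$ be as in Section~\ref{sub:pot}, and let $J$ be a set of components
of $Y$. For $j\in J$ choose a line bundle $L_j$ on $C$ of degree $-\chi_j$, a
weight $a_j\neq0$ and $\alpha_j=\pm a_j$, and put $\phi_j=E_{\alpha_j}$. For
$j\notin J$ put $\phi_j(x)=x$.

\begin{theorem}\label{thm:general}
For $N=\bigoplus_{j\in J}L_j$ and all $g,d\ge0$,
\[
F^{N,\tw}_{g,d}(t)=\prod_{j\in J}a_j^{\,g-1+d\chi_j}\cdot
F^Y_{g,d}\bigl((s_j)_j\bigr)
\]
whenever $u_t=u_{s_j}\circ\phi_j$ for every $j$ and
$v_t+f=\sum_jv_{s_j}\circ\phi_j$, where
\[
f(0)=0,\qquad
f'=\sum_{j\in J}\chi_j\Bigl(\frac{u_t+2xu_t'}{2\alpha_j}-\frac{u_t}{2a_j}\Bigr).
\]
\end{theorem}

\begin{proof}
A trivial bundle of weight $a$ has
$e_T(R^\bullet\pi_*\cO)=a^{1-g}\Lambda_a^{-1}$, and $\ch(\cO-L_j)=\chi_jH$. So
inserting \eqref{eq:twist} amounts to inserting $\prod_Ja_j^{g-1+d\chi_j}$ times
the value at $\epsilon=1$ of
\[
\exp\Bigl(\sum_{j\in J}\chi_j\sum_{k\ge1}(-1)^{k-1}(k-1)!\,
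(\epsilon/a_j)^k\varkappa_k\Bigr).
\]
Keep $\epsilon$ formal, and let $\cD^\circ$ be the partition function with this
exponential inserted. For $j\in J$ replace $\phi_j$ by $E_{\alpha_j/\epsilon}$.
The expansion of $\log\frac{\sinh(x/2)}{x/2}$ and the equality
$\alpha_j^2=a_j^2$ give
\[
K_{\phi_j}=\frac{\epsilon(x+y)}{2\alpha_j}
+\sum_{k\ge2\text{ even}}\frac{B_k}{k\cdot k!}
\Bigl(\frac{\epsilon(x-y)}{a_j}\Bigr)^k .
\]
Also $\sG(x+y)=-\sJ\bigl(\int_0^x(u+2yu')\,dy\bigr)$ by \eqref{eq:G}.
Lemma~\ref{lem:qrr} therefore yields
\[
\cD^\circ=e^{\epsilon\sJ(f)}\prod_je^{\chi_j\sG(K_{\phi_j})}\,\cD^C .
\]
The first factor translates $v$ by $\epsilon f$. In \eqref{eq:degen}, a derivative
of $\cD^C$ in $v$ may be computed as a derivative in any one $v_j$. We may thus
let $e^{\chi_j\sG(K_{\phi_j})}$ act on the $j$-th factor of \eqref{eq:DY} alone.
Proposition~\ref{prop:rep} gives
\[
\cD^\circ(u,v)=\cD^Y\bigl((u\circ\phi_j^{-1},\,v_j\circ\phi_j^{-1})_j\bigr)
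\qquad\text{whenever } v+\epsilon f=\sum_jv_j .
\]
Take logarithms and the coefficient of $\hbar^{g-1}Q^d$. By the weight bounds of
Section~\ref{sub:pot}, every Taylor coefficient on either side is polynomial in
$\epsilon$. Set $\epsilon=1$ and $v_j=v_{s_j}\circ\phi_j$.
\end{proof}

Theorem~\ref{thm:fibre} is the case $Y=\bP^1\cup\bP^1$, where $\chi_\pm=1$.

The theorem covers every sum of line bundles. Indeed, replacing a summand of
degree $k$ and weight $a$ by $|k|$ summands of degree $\operatorname{sign}k$ and
weight $a$ changes $F^{N,\tw}_{g,d}$ only by a power of $a^{g-1}$. Attaching
trees of lines to $C$ supplies as many components with $\chi_j=\pm1$ as needed.

\subsection{The diagonal and anti-diagonal actions}\label{sub:lyzz}
Take $a=\alpha=\beta=1$ and $b=c^2$, where $c\in\{1,\mathrm i\}$. By
\eqref{eq:degen}, the right side of Theorem~\ref{thm:fibre} is
$c^{2g-2+2d}F^{\bP^1}_{g,d}(u_{s_+},v_{s_+}+v_{s_-})$. By homogeneity and $c^4=1$,
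this equals $F^{\bP^1}_{g,d}(\hat u,\hat v)$, where $\hat u(x)=c\,u_{s_+}(x/c)$ and
$\hat v(x)=c\,(v_{s_+}+v_{s_-})(x/c)$.

Write $\hat u(x)=u_s(x+c)$ and $\hat v'(x)=v_s'(x+c)$, with $s$ in the formal
neighbourhood of the primary point $s^{1,0}=c$. By the string equation, the
derivative of $F_g^{\bP^1}=\sum_dQ^dF^{\bP^1}_{g,d}$ along the translation of
$(u_s,v_s')$ by $\lambda$ is $\delta_{g0}u_s(\lambda)v_s'(\lambda)$. Hence
\begin{equation}\label{eq:xyz}
\begin{gathered}
F_g^{\bP^1}(s)=F_g^{X,\tw}(t)-\delta_{g0}\int_0^cu_s\,dv_s,\\
u_t=\frac{u_s(ce^x)}c,\qquad
v_t'=\frac{(v_s(ce^x))'}c-2xu_t'-\frac{1-c^2}2\,u_t .
\end{gathered}
\end{equation}
Expanding in $x$ gives the substitutions $t_{\rm di},t_{\rm ad}$ of \cite{LYZZ}, and
the integral term is their $A_{\rm di}$ or $A_{\rm ad}$. So \eqref{eq:xyz} is
\cite[Theorem 1.1]{XYZ}.

\begin{proposition}\label{prop:false}
For $c=1$ and every $g\ge1$, identity \eqref{eq:xyz} fails if $F_g^{X,\tw}$ is
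replaced by the untwisted potential $F_g^X$.
\end{proposition}

\begin{proof}
The substitution from $(\hat u,\hat v)$ to $t$ is triangular and invertible, and
translation is bijective on polynomials of bounded degree. So the untwisted
identity would force $F^X_{g,0}=F^{X,\tw}_{g,0}$. In degree zero the virtual class
on $\Mbar_{g,1}\times\bP^1$ is $(-1)^g(\lambda_g-2H\lambda_{g-1})$, where
$\lambda_j=c_j(\mathbb E)$. The untwisted integrand is $\Lambda_1^2$ times the
twisted one, and the latter is $1$ modulo $H$.

For $g=1$ the two values of $\langle\tau_0(1)\rangle$ differ by
$\int(2H-\lambda_1)(-2\lambda_1)=-\frac16$. For $g\ge2$ the twisted value of
$\langle\tau_1(H)\rangle$ is $0$ for dimension reasons. The untwisted value is
\[
(-1)^g\int_{\Mbar_{g,1}}\psi_1\lambda_g\Lambda_1^2
=(-1)^{g-1}(4g-4)\int_{\Mbar_g}\lambda_g\lambda_{g-1}\lambda_{g-2},
\]
which is nonzero by \cite{FP}.
\end{proof}

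\section{Linear equivalence and rotation coefficients}\label{sec:equiv}

In this section $\Omega$ is a semisimple CohFT with flat unit $\mathbf 1$ on a
two-dimensional space $V$. Tildes refer to a second such theory.

\subsection{Backgrounds and equivalences}\label{sub:def}
Regard the ancestor potentials $\Fb_g$ as functions of
$\by=z\mathbf 1-\bar t\in V[[z]]$. Write the coefficient of $z$ in $\by$ as
$y_1\hat e_1+y_2\hat e_2$, where the $\hat e_i$ are normalized idempotents. Call
$\by$ a \emph{background} if $\by\in zV[[z]]$ and $y_1y_2\ne0$. We only consider
derivatives $d^n\Fb_g$ with $n\ge1$ and $2g-2+n>0$.

Let $R(z)$ be the $R$-matrix of $\Omega$. The Givental--Teleman formula
\cite{Gi,Te}, resummed by the dilaton equation, expresses
$d^n\Fb_g|_\by(f_1,\dots,f_n)$ at a background as a finite sum over graphs:
\begin{itemize}
\item ordinary legs carry $R^{-1}f_r$, and edges carry
$(I-R(z)^{-1}R(w)^{-T})/(z+w)$;
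\item dilaton legs at a vertex labelled $i$ carry $y_iz-(R^{-1}\by)_i=O(z^2)$;
\item a vertex with label $i$, genus $g'$ and total valence $n'$ contributes
$y_i^{2-2g'-n'}$ times a $\psi$-integral over $\Mbar_{g',n'}$.
\end{itemize}
So $d^n\Fb_g$ is a \emph{regular} function of the background: it is polynomial in
$y_1^{\pm1},y_2^{\pm1}$ and finitely many higher coefficients.

\begin{definition}\label{def:equiv}
A \emph{linear equivalence} from $\Omega$ to $\tilde\Omega$ is a $z$-adically
bicontinuous $\bC$-linear isomorphism $L\colon V[[z]]\to\tilde V[[z]]$ such that,
for some backgrounds $\by^0,\tilde\by^0$,
\begin{equation}\label{eq:equiv}
L^*\bigl(d^n\Fb{}^{\tilde\Omega}_g|_{\tilde\by^0}\bigr)
=d^n\Fb{}^{\Omega}_g|_{\by^0}\qquad(n\ge1,\ 2g-2+n>0).
\end{equation}
For a \emph{genus-zero equivalence} this is required only for $g=0$.
\end{definition}

The map $L$ need not commute with $z$. Descendant and ancestor potentials differ
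by a linear substitution and unstable terms, and \cite[Sections 4--5]{XYZ} obtains
the LYZZ substitutions from equivalences of this kind. By the dilaton equation, a
rescaling of $\hbar$ can be absorbed in $L$, and $-L$ is an equivalence whenever
$L$ is.

The next lemma is a form of the Legendre invariance of semisimple theories;
compare \cite{LQZ}.

\begin{lemma}\label{lem:scale}
If $\tilde R(z)=R(z/c)$ in normalized idempotent frames, then
$f(z)\mapsto c^{-1/2}f(z/c)$, written in these frames, is a linear equivalence.
\end{lemma}

\begin{proof}
In the graph sum, $y_i$ is multiplied by $c^{-3/2}$ and each half-edge decoration
$z^k$ by $c^{-1/2-k}$. At a vertex the exponents $k$ add up to $3g'-3+n'$. The
total exponent of $c$ there is
$\frac32(2g'-2+n')-\frac{n'}2-(3g'-3+n')=0$.
\end{proof}

\subsection{Genus zero}
Let $U_1,U_2$ be the canonical coordinates on the formal Frobenius manifold of
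$\Omega$, vanishing at the origin. Put $\partial_i=\partial/\partial U_i$ and
$W=U_1-U_2$. For $j\ne i$ we have
$\partial_j\hat e_i=\gamma\hat e_j=-\partial_i\hat e_i$, where the rotation
coefficient $\gamma$ is a series in $W$ \cite{Du}. Let $S(U;z)$ solve
$z\partial_iS=\partial_i\star S$ with $S(0;z)=I$. Using the pairing on $V$, define
linear forms on $V[[z]]$, depending on $U$, by
\[
\sigma_{i,k}(f)=[z^k]\,(\hat e_i,Sf),\qquad k\ge0 .
\]
At $U=0$ they form a basis of the continuous dual. They satisfy
\begin{equation}\label{eq:sigma}
\partial_j\sigma_{i,k}=\gamma\sigma_{j,k},\qquad
\partial_i\sigma_{i,k}=\sigma_{i,k+1}-\gamma\sigma_{j,k}\qquad(j\ne i).
\end{equation}

Let $\mathcal A$ be the ring of formal functions at a background $\by^0$. By
\eqref{eq:sigma}, the equations $\sigma_{1,0}(\by)=\sigma_{2,0}(\by)=0$ have a
unique solution $U=U(\by)$ over $\mathcal A$ with $U(\by^0)=0$. Then $[S\by]_+$ is a
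background of the shifted theory $\Omega^U$, and from now on
$y_i=\sigma_{i,1}(\by)$. The Kontsevich--Manin formula \cite{KM,Gi} states that
\begin{equation}\label{eq:KM}
d^n\Fb{}^{\Omega}_g|_{\by}(f_1,\dots,f_n)
=d^n\Fb{}^{\Omega^U}_g|_{[S\by]_+}([Sf_1]_+,\dots,[Sf_n]_+).
\end{equation}
It holds near $z\mathbf 1$, hence near every background by regularity. Taking
$(g,n)=(0,3)$, and differentiating the equations that define $U$, we get
\begin{equation}\label{eq:cubic}
d^3\Fb_0=\sum_{i=1,2}y_i^{-1}\sigma_{i,0}^{\otimes3},\qquad
dU_i=-y_i^{-1}\sigma_{i,0}.
\end{equation}

\begin{proposition}\label{prop:zero}
Let $L$ be a genus-zero equivalence. After relabelling the idempotents of
$\tilde\Omega$, there are units $c_i\in\bC[[U_i]]$ such that, with
$\tilde U_i=\int_0^{U_i}c_i^{-2}$,
\begin{equation}\label{eq:law}
\tilde\gamma=c_1c_2\gamma,\qquad\tilde y_i=c_i^3y_i,\qquad
L^*\tilde\sigma_{i,k}\equiv c_i^{2k+1}\sigma_{i,k}
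\pmod{\sigma_{1,l},\sigma_{2,l}:\ l<k}.
\end{equation}
For each genus in which \eqref{eq:equiv} holds, it holds at $(\by,L\by)$ for every
background $\by$. If $\gamma(0)\ne0$, then $L$ is determined by the labelling and
the number $c_1(0)$.
\end{proposition}

\begin{proof}
Put $\tilde\by=\tilde\by^0+L(\by-\by^0)$. The two cubic forms \eqref{eq:cubic} agree
over the integral domain $\mathcal A$. A combination of the cubes of two
independent linear forms determines these forms up to order and scale: its
second polars span their plane, and its Hessian on that plane is proportional to
their product. After relabelling we thus have
$L^*\tilde\sigma_{i,0}=c_i\sigma_{i,0}$ and $\tilde y_i=c_i^3y_i$. Evaluation on
$\hat e_i(0)$ shows $c_i\in\mathcal A$, and $c_i$ is a unit because $\tilde y_i$ is.

Now \eqref{eq:cubic} gives $d\tilde U_i=c_i^{-2}dU_i$. As $U_1,U_2$ are part of a
coordinate system, $\tilde U_i$ and $c_i$ depend on $U_i$ alone, and
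$L^*\tilde\sigma_{i,0}=c_i\sigma_{i,0}$ is an identity in $U$. Applying
$\tilde\partial_j=c_j^2\partial_j$ with $j\ne i$ gives $\tilde\gamma=c_1c_2\gamma$.
Applying $\tilde\partial_i$ repeatedly gives the congruences, by \eqref{eq:sigma}.

The constant vector $\tilde\by-L\by$ is annihilated by $\tilde\sigma_{i,0}(\tilde U)$
identically in $\tilde U$. By \eqref{eq:sigma} it is annihilated by all
$\tilde\sigma_{i,k}(0)$, so it is zero. By \eqref{eq:law} for $k=0,1$, the map $L$
preserves backgrounds. The two sides of \eqref{eq:equiv} at $(\by,L\by)$ are then
regular functions with the same Taylor series at $\by^0$, so they are equal.

Finally let $\gamma(0)\ne0$. Then $c_1(0)$ determines
$c_2(0)=\tilde\gamma(0)/(c_1(0)\gamma(0))$. Setting $U_2=0$ in \eqref{eq:law} gives
$c_1=\tilde\gamma(\tilde U_1)/(c_2(0)\gamma(U_1))$. So $d\tilde U_1/dU_1=c_1^{-2}$ is
an ordinary differential equation, which determines $\tilde U_1$ and $c_1$. The
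same applies to $\tilde U_2$ and $c_2$. The Taylor coefficients of
$L^*\tilde\sigma_{i,0}=c_i\sigma_{i,0}$ now determine $L$.
\end{proof}

\subsection{Rigidity of Hodge twists}

\begin{proposition}\label{prop:rigid}
Let $h,\tilde h$ be Hodge twists. Suppose that $L$ is a linear equivalence both
from $\Omega$ to $\tilde\Omega$ and from $h\Omega$ to $\tilde h\tilde\Omega$. Then
either $h=\tilde h=1$, or $c_1$ and $c_2$ are constant.
\end{proposition}

\begin{proof}
Suppose that $g$ is minimal with $(h_g,\tilde h_g)\ne(0,0)$. In genus $g$ one has
$\ch_k(\mathbb E)=0$ for $k\ge2g$ and
$(2g-1)!\ch_{2g-1}(\mathbb E)=(-1)^{g-1}\lambda_g\lambda_{g-1}$. Moreover
\[
I_g=\int_{\Mbar_{g,1}}\psi_1^{g-1}\ch_{2g-1}(\mathbb E)\ne0;
\]
see \cite{Fa,FP}. Let $G$ be the genus $g$ potential of the classes
$\ch_{2g-1}(\mathbb E)\,\Omega_{g,n}$. By Proposition~\ref{prop:zero}, both
equivalences hold near the background $z\mathbf 1$. Subtracting them gives
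$h_g\,dG=\tilde h_g\,L^*d\tilde G$.

The theories $\Omega$ and $h\Omega$ have the same $S$, so \eqref{eq:KM} applies to
$G$. With $A=z\mathbf 1-[S\by]_+\in zV[[z]]$ it reads
\[
dG(f)=\sum_{m\ge0}\frac1{m!}\int_{\Mbar_{g,1+m}}\ch_{2g-1}(\mathbb E)\,
\Omega^U_{g,1+m}\bigl([Sf]_+(\psi_1),A(\psi_2),\dots,A(\psi_{m+1})\bigr).
\]
The Hodge class leaves degree $g-1+m$, and each $A$ uses at least $1$. So
$\psi_1^k$ contributes only for $k\le g-1$. For $k=g-1$, only the degree-zero part
of $\Omega^U$ and the linear part of $A$ contribute. Summing over $m$ by the
dilaton equation gives
\[
dG\equiv I_g\sum_iy_i^{1-2g}\sigma_{i,g-1}
\pmod{\sigma_{1,l},\sigma_{2,l}:\ l<g-1}.
\]
By regularity this holds near every background, and also for $\tilde G$. Now
\eqref{eq:law} gives $h_g=\tilde h_g\,c_i^{2-4g}$ for $i=1,2$. Both coefficients are
therefore nonzero, and $c_i$ is constant.
\end{proof}

\section{Spectral curves and proof of the classification}\label{sec:class}

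We recall the spectral curve of $X$, compute the rotation coefficients, and prove
Theorem~\ref{thm:class}.

\subsection{The \texorpdfstring{$R$}{R}-matrices}
Let $dx$ be a rational differential on the sphere whose zeros are two simple
points $p_1,p_2$. Near $p_i$ write $x=x(p_i)+\zeta_i^2/2$, and let $\iota_i$ be the
involution $\zeta_i\mapsto-\zeta_i$. Let $B^{ij}_{k,l}$ be the Taylor coefficients,
in these coordinates, of the regular part of $B=dp\,dp'/(p-p')^2$. Put
\begin{align*}
R[dx]^i{}_j&=\delta^i_j+\sum_{m\ge0}(-1)^m(2m-1)!!\,B^{ij}_{0,2m}z^{m+1},\\
\Gamma_w&=\exp\Bigl(-\sum_{m\ge1}\frac{B_{2m}}{2m(2m-1)}(z/w)^{2m-1}\Bigr).
\end{align*}
The $R$-matrix of $\Omega^{\bP^1}_{0,q}$ is $R[d(p+q/p)]$ \cite{DOSS}. Twisting by a
power of $\Lambda_w$ multiplies an $R$-matrix by the same power of $\Gamma_w$
\cite{FP,Gi}.

For the conifold set
\begin{equation}\label{eq:dx}
dx=\Bigl(\frac{r_1}{p+1}+\frac{r_2}{p+q}+\frac{r_3}p\Bigr)dp,\qquad
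r=\bigl(a+\tfrac\mu2,\ b-\tfrac\mu2,\ -b-\tfrac\mu2,\ -a+\tfrac\mu2\bigr).
\end{equation}
The residue at infinity is $r_4$, and the numerator of $dx$ has discriminant
$D(q)$. For the full torus and small $q$, the $R$-matrix of $X$ is
$\Gamma_{r_1}\Gamma_{r_2}R[dx]$; see \cite[Section 3.3 and the proof of
Proposition 3.5]{XYZ}, where $r_1,r_2$ are called $a,b$. The resulting graph sum is
algebraic in the parameters and symmetric in $p_1,p_2$. So the Gromov--Witten
classes are rational in $(q,\mu,a,b)$, and the formula persists wherever
$q(1-q)D(q)\,r_1r_2r_3r_4\ne0$. Since $\Gamma_{-w}=\Gamma_w^{-1}$, the theory
$\Theta\,\Omega_{\theta,q}$ has $R$-matrix
\begin{equation}\label{eq:Rtw}
(\Gamma_{r_1}\Gamma_{r_2}\Gamma_{r_3}\Gamma_{r_4})^{1/2}\,R[dx].
\end{equation}
This depends only on the differential $dx$, with no ordering of its poles.

The next lemma is the kernel comparison of \cite[Section 4.4]{XYZ}, in the
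generality that we need.

\begin{lemma}\label{lem:tr}
Let $\Omega,\tilde\Omega$ have $R$-matrices $R[dx],R[d\tilde x]$, where $dx$ and
$d\tilde x$ have the same zeros and the same local involutions. Then there is a
linear equivalence with $c_i(0)^{-2}=(d\tilde x/dx)(p_i)$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the space of rational one-forms $\omega$ with poles only at
$p_1,p_2$ such that $\omega+\iota_i^*\omega$ is regular at $p_i$. We use the
correspondence of \cite{DOSS} in the form \cite[Proposition 4.2]{XYZ}. Its
conditions on $B$ hold for any such $dx$; see \cite{Ey}, or the proof of
\cite[Lemma 4.3]{XYZ} with a pole of $dx$ placed at infinity.

The correspondence identifies the continuous dual of $V[[z]]$ with $\mathcal H$,
sending $\sigma_{i,0}(0)$ to $(B/d\zeta_i)|_{\zeta_i=0}$. It sends $d^n\Fb_g|_\by$ to
the Eynard--Orantin differential $\omega_{g,n}$ of $(x,y,B)$. Here $y$ is the odd
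formal series $\sum y^i_{2k+1}\zeta_i^{2k+1}$ at $p_i$ determined by
$\sum(2k+1)!!\,y^i_{2k+1}z^{k+1}=(R^{-1}\by)_i$.

Both theories have the same $\mathcal H$, and we let $L^*$ be the resulting
identification of the duals. The recursion uses only $B$, the $\iota_i$ and
$y\,dx$. So the odd series $\tilde y=y\,dx/d\tilde x$ defines a background with the
same $\omega_{g,n}$, which is \eqref{eq:equiv}. Finally
$c_i(0)=(d\zeta_i/d\tilde\zeta_i)(p_i)$.
\end{proof}

\subsection{The rotation coefficients}
When $\gamma(0)\ne0$, set
$\kappa=(4\gamma^2)^{-1}\partial_1\partial_2\log\gamma$. Up to a constant factor
this is the curvature of $\gamma^2dU_1dU_2$.

\begin{lemma}\label{lem:rot}
For $\Omega_{\theta,q}$ and $\Omega^{\bP^1}_{\nu,q}$, the series $\gamma$ is
nonconstant and $\gamma(0)\ne0$. There is a function $\xi$ with
$\gamma\,dW=\pm\frac{\mathrm i}2\,d\log\xi$ such that $dW$ is a rational
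differential on the $\xi$-sphere. Moreover:
\begin{enumerate}
\item[(a)] For $X$, all poles of $dW$ are simple, and their residues are the nonzero
entries of the list $\pm\theta_0,\pm\theta_1,\pm\theta_\infty$. If $\kappa$ is
constant, then either $\kappa=1$ and two $\theta_j$ vanish, or $\kappa=9$ and
$\theta_0^2=\theta_1^2=\theta_\infty^2$.
\item[(b)] For $\bP^1$, the form $dW$ has a double pole. The function $\kappa$ is
constant only if $\nu=0$, and then $\kappa=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the lift of $H$ with restrictions $\pm\mu/2$ to the fixed points. By the
divisor equation, the flat vector field $P$ is $q\partial_q$. The quantum relation
of $X$ is
\[
P\star P-\tfrac{\mu^2}4=q\,(P-a)\star(P-b);
\]
see \cite[Section 3.1]{XYZ}. Thus $(1-q)P\star$ is self-adjoint, has degree at most
one in $q$, and its eigenvalues differ by $\sqrt D$. Choose a constant basis
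$n_1,n_2$ of isotropic vectors with $(n_1,n_2)=1$. In this basis
\[
P\star=\text{scalar}+\frac1{2(1-q)}\begin{pmatrix}0&A_1\\A_2&0\end{pmatrix},
\qquad\deg_qA_i\le1,\qquad A_1A_2=D .
\]
As a binary quadratic form, $D$ has discriminant $16r_1r_2r_3r_4\ne0$. So $A_1,A_2$
are linearly independent, and $\xi=\sqrt{A_1/A_2}$ is a global coordinate on the
double cover of the $q$-line defined by $\sqrt D$. The normalized idempotents are
\[
\hat e_1=\tfrac1{\sqrt2}(\xi^{1/2}n_1+\xi^{-1/2}n_2),\qquad
\hat e_2=\tfrac{\mathrm i}{\sqrt2}(\xi^{1/2}n_1-\xi^{-1/2}n_2).
\]
From $d\hat e_1=-\gamma\,dW\,\hat e_2$ we get
$\gamma\,dW=\frac{\mathrm i}2d\log\xi$. Also $dW=\sqrt D\,dq/(q(1-q))$. Over
$j\in\{0,1,\infty\}$ this form has two simple poles with residues $\pm\theta_j$ if
$\theta_j\ne0$, and is regular if $\theta_j=0$. It has no other poles.

Put $\varrho=d\log\xi/dW$. This is a nonzero constant times $q(1-q)D^{-3/2}$. Write
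$q(1-q)$ as a cubic form in $A_1,A_2$; its roots are $q=0,1,\infty$. Using
$\partial_W=\varrho\,\xi\partial_\xi$, we find
\[
\varrho=k_3\xi^3+k_1\xi+k_{-1}\xi^{-1}+k_{-3}\xi^{-3},\qquad
\kappa=\varrho^{-1}(\xi\partial_\xi)^2\varrho .
\]
So $\kappa$ is constant only if $k_{\pm3}=0$ or $k_{\pm1}=0$. In the first case
$\kappa=1$ and both roots of $D$ lie in $\{0,1,\infty\}$, so two $\theta_j$ vanish.
In the second case $\kappa=9$, and $k_3k_{-3}\ne0$ because the cubic has distinct
roots. Then $dW=\xi^2d\xi/(k_3\xi^6+k_{-3})$ has six poles whose residues agree up
to sign. This proves (a).

For $\bP^1$ the relation is $P\star P=\nu^2/4+q$. The same computation gives
$\xi^2=\nu^2+4q$, $dW=2\xi^2d\xi/(\xi^2-\nu^2)$ and
$\varrho=\frac12(\xi^{-1}-\nu^2\xi^{-3})$. This proves (b). In both cases the claims
about $\gamma$ follow from the formulas for $\varrho$.
\end{proof}

\begin{lemma}\label{lem:poles}
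Let $L$ be a genus-zero equivalence between two of the theories in
Lemma~\ref{lem:rot}. Then $\tilde\kappa=\kappa$. Suppose that $\kappa$ is
nonconstant, or that $c_1,c_2$ are constant. Then an isomorphism of spheres takes
$d\tilde W$ to $c\,dW$ for some constant $c\ne0$.
\end{lemma}

\begin{proof}
The equality $\tilde\kappa=\kappa$ follows from $\tilde\gamma=c_1c_2\gamma$ and
$\tilde\partial_i=c_i^2\partial_i$. Apply $\partial_1+\partial_2$ to
$\tilde\kappa(\tilde W)=\kappa(W)$ in the first case, and to
$\tilde\gamma(\tilde W)=c_1c_2\gamma(W)$ in the second. The left side is a
nonconstant function of $\tilde W$, so $c_1(U_1)^{-2}=c_2(U_2)^{-2}$. Both are
therefore equal to a constant $c$. Then $d\tilde W=c\,dW$ and
$\tilde\gamma\,d\tilde W=\pm\gamma\,dW$, so $\tilde\xi$ is a constant multiple of
$\xi^{\pm1}$. The equality of rational differentials extends from a formal
neighbourhood to the whole sphere.
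\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}

\begin{proof}[Proof of (i)]
The residues $r_j$ are the four numbers
$\frac12(\pm\theta_0\pm\theta_1\pm\theta_\infty)$ with an even number of minus signs.
If $\tilde\theta$ is similar to $\theta$, then $\tilde r$ is therefore a permutation
of $cr$ for some $c\ne0$. Move the poles of $c\,dx$ with residues
$\tilde r_1,\tilde r_3,\tilde r_4$ to $-1,0,\infty$ by a M\"obius map, and call the
image of the fourth pole $-\tilde q$. This preserves $B$ and turns $c\,dx$ into the
differential \eqref{eq:dx} for $(\tilde\theta,\tilde q)$. Its zeros remain simple, so
$\tilde D(\tilde q)\ne0$. Since $R[c\,dx](z)=R[dx](z/c)$ and
$\Gamma_{cw}(z)=\Gamma_w(z/c)$, formula \eqref{eq:Rtw} and Lemma~\ref{lem:scale} give
the equivalence.

Conversely, suppose that there is a genus-zero equivalence. If $\kappa$ is
nonconstant, Lemmas~\ref{lem:poles} and~\ref{lem:rot}(a) show that the lists
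$(\pm\tilde\theta_j)$ and $(\pm c\theta_j)$ agree up to order. If $\kappa$ is
constant, then both triples are similar to $(0,0,1)$, or both are similar to
$(1,1,1)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose first that two $\theta_j$ vanish. The residues of $dx$ are then
$\rho,\rho,-\rho,-\rho$ in some order. So \eqref{eq:Rtw} equals $R[dx]$, and
$\mathsf x=e^{x/\rho}$ is a rational function of degree two, ramified at $p_1,p_2$.
Let $m$ be a M\"obius map sending its two critical values to
$\pm2\sqrt{\tilde q}$, in either order. A double cover of the sphere by a sphere is
determined by its branch points, so $\tilde x=m\circ\mathsf x$ equals
$\tilde p+\tilde q/\tilde p$ in a suitable coordinate $\tilde p$. The local involutions
of $x$ and $\tilde x$ are both the deck transformation. Lemma~\ref{lem:tr} gives a
linear equivalence from $\Theta\,\Omega_{\theta,q}$ to $\Omega^{\bP^1}_{0,\tilde q}$.
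This proves sufficiency.

As $m$ varies, both labellings occur, and for each of them $(d\tilde x/dx)(p_1)$
takes every nonzero value. Allowing $L\mapsto-L$, we obtain every value of
$c_1(0)$. By Proposition~\ref{prop:zero}, \emph{every genus-zero equivalence from
$\Theta\,\Omega_{\theta,q}$ to $\Omega^{\bP^1}_{0,\tilde q}$ is an equivalence in all
genera.}

Now let $\theta$ be arbitrary, and let $L$ be a linear equivalence from
$h\,\Omega_{\theta,q}$ to $\tilde h\,\Omega^{\bP^1}_{\nu,\tilde q}$. Hodge twists are
trivial in genus zero, so Lemma~\ref{lem:poles} applies. Since $dW$ has only simple
poles and $d\tilde W$ has a double pole, $\kappa$ is constant and $c_1,c_2$ are not
both constant. By Lemma~\ref{lem:rot}, $\nu=0$, $\kappa=1$, and two $\theta_j$
vanish. By the preceding paragraph, $L$ is also a linear equivalence from
$\Theta\,\Omega_{\theta,q}$ to $\Omega^{\bP^1}_{0,\tilde q}$.
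Proposition~\ref{prop:rigid}, applied to the twists $h\Theta^{-1}$ and $\tilde h$,
gives $h=\Theta$ and $\tilde h=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In (a) the triples are $(\mu,0,2a)$ and $(0,2a,\mu)$. They are similar, and
$\Theta=1$ for the first. Part (b) is Proposition~\ref{prop:false} together with
Theorem~\ref{thm:class}(ii), since $\Theta\ne1$ for the diagonal action.
\end{proof}

\section{Conclusion}\label{sec:end}

The relation between the twisted conifold and curves is governed by the number of
vanishing $\theta_j$. If two vanish, the theory is that of $\bP^1$. If exactly one
vanishes, it is not, but it is equivalent to a specialization of the theory of
$\bP^1\cup\bP^1$. For $\theta_0=0$ this is the explicit descendant identity of
Theorem~\ref{thm:fibre}. For $\theta_1=0$ or $\theta_\infty=0$ it passes through the
ancestor potentials and analytic continuation in $q$.

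If no $\theta_j$ vanishes, Theorem~\ref{thm:class} excludes a linear equivalence
with $\bP^1$, with its equivariant version, and with every fibrewise conifold. We do
not know whether these theories arise from the theory of some other curve by a
non-invertible substitution.

\begin{thebibliography}{99}

\bibitem{Al} A. Alexandrov, \emph{KP integrability of triple Hodge integrals. III.
Cut-and-join description, KdV reduction, and topological recursion},
arXiv:2108.10023.

\bibitem{Br} A. Brini, \emph{The local Gromov--Witten theory of $\mathbb{CP}^1$ and
integrable hierarchies}, Comm. Math. Phys. 313 (2012).

\bibitem{BCR} A. Brini, G. Carlet and P. Rossi, \emph{Integrable hierarchies and
the mirror model of local $\mathbb{CP}^1$}, Physica D 241 (2012).

\bibitem{BS} A. Brini and Y. Schuler, \emph{Refined Gromov--Witten invariants},
arXiv:2410.00118.

\bibitem{BP} J. Bryan and R. Pandharipande, \emph{The local Gromov--Witten theory
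of curves}, J. Amer. Math. Soc. 21 (2008).

\bibitem{CG} T. Coates and A. Givental, \emph{Quantum Riemann--Roch, Lefschetz and
Serre}, Ann. of Math. 165 (2007).

\bibitem{Du} B. Dubrovin, \emph{Geometry of 2D topological field theories},
Lecture Notes in Math. 1620, Springer, 1996.

\bibitem{Du2} B. Dubrovin, \emph{On almost duality for Frobenius manifolds},
Amer. Math. Soc. Transl. Ser. 2, 212 (2004).

\bibitem{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin and L. Spitz,
\emph{Identification of the Givental formula with the spectral curve topological
recursion procedure}, Comm. Math. Phys. 328 (2014).

\bibitem{Ey} B. Eynard, \emph{Invariants of spectral curves and intersection theory
of moduli spaces of complex curves}, Commun. Number Theory Phys. 8 (2014).

\bibitem{Fa} C. Faber, \emph{A conjectural description of the tautological ring of
the moduli space of curves}, in Moduli of Curves and Abelian Varieties, Vieweg,
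1999.

\bibitem{FP} C. Faber and R. Pandharipande, \emph{Hodge integrals and
Gromov--Witten theory}, Invent. Math. 139 (2000).

\bibitem{Gi} A. Givental, \emph{Gromov--Witten invariants and quantization of
quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).

\bibitem{ILLW} Y. Iwao, Y.-P. Lee, H.-W. Lin and C.-L. Wang, \emph{Invariance of
Gromov--Witten theory under a simple flop}, J. Reine Angew. Math. 663 (2012).

\bibitem{KM} M. Kontsevich and Yu. Manin, \emph{Relations between the correlators
of the topological sigma-model coupled to gravity}, Comm. Math. Phys. 196 (1998).

\bibitem{Li} J. Li, \emph{A degeneration formula of GW-invariants},
J. Differential Geom. 60 (2002).

\bibitem{LQZ} S.-Q. Liu, H. Qu and Y. Zhang, \emph{Legendre transformations of a
class of generalized Frobenius manifolds and the associated integrable
hierarchies}, Comm. Math. Phys. (2025).

\bibitem{LYZZ} S.-Q. Liu, D. Yang, Y. Zhang and C. Zhou, \emph{On equivariant
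Gromov--Witten invariants of resolved conifold with diagonal and anti-diagonal
actions}, arXiv:2203.16812.

\bibitem{OP} A. Okounkov and R. Pandharipande, \emph{Virasoro constraints for
target curves}, Invent. Math. 163 (2006).

\bibitem{Sc} Y. Schuler, \emph{Gromov--Witten invariants and membrane indices of
fivefolds via the topological vertex}, arXiv:2603.24256.

\bibitem{Te} C. Teleman, \emph{The structure of 2D semi-simple field theories},
Invent. Math. 188 (2012).

\bibitem{XYZ} D. Xiong, J. Yu and J. Zhou, \emph{All-genus equivalence between
$\mathbb P^1$ and resolved conifold with diagonal and anti-diagonal actions via
topological recursion}, arXiv:2611.35709.

\bibitem{YZ} D. Yang and D. Zagier, \emph{Mapping partition functions},
arXiv:2308.03568.

\end{thebibliography}
\end{document}
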